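\documentclass{amsart}

\usepackage{amsmath,amssymb,url,tikz,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}[1]{\boldsymbol{\Lambda}_{\textup{#1}}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cm}{\mathbf{Cm}}

\begin{document}

\title[Varieties from the real line]{Varieties of tense algebras and semiassociative relation algebras from the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koussas and Kowalski proved that one of the three minimal varieties of semiassociative relation algebras has continuum many join-irreducible covers, and that so does the variety generated by the two-element tense algebra with identity operators. This article gives a short, self-contained proof of both results. The covers come from translation-invariant frames on the real line that depend on one real parameter, and they are distinguished by equations that compare this parameter with rational numbers.
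\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of small varieties of relation algebras goes back to 1956, when Tarski \cite{Tar} determined the minimal ones. There are three, generated by the least subalgebras \(\alg{A}_1\), \(\alg{A}_2\), and \(\alg{A}_3\) of the algebras of all binary relations on sets of size \(1\), \(2\), and \(3\). The next level of the subvariety lattice was investigated by J\'onsson \cite{JonRA}, by Andr\'eka, J\'onsson, and N\'emeti \cite{AJN}, and by Jipsen \cite{Jip}. The covers of the first two atoms are understood, and the difficulty lies above \(\Var(\alg{A}_3)\).

More is known for the semiassociative relation algebras of Maddux \cite{Mad}. In 1995, Jipsen, Kramer, and Maddux \cite{JKM} linked these algebras to total tense algebras by a term equivalence. They found infinitely many covers of \(\Var(\alg{T}_0)\), where \(\alg{T}_0\) is the two-element tense algebra with identity operators, and deduced that \(\Var(\alg{A}_3)\) has infinitely many semiassociative covers. In 2020, answering a question of Jipsen, Koussas and Kowalski \cite{KK} showed that each of these two varieties has \(2^{\aleph_0}\) join-irreducible covers. Their proof encodes a set of odd numbers in a frame on \(\mathbb{Z} \times \mathbb{N}\). It then describes an algebra of subsets of the frame explicitly, tabulates its operators in seventeen cases, proves that certain elements generate it, and recovers the encoded set by first-order formulae.

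In Section~\ref{sec:vars} we prove the same theorems using frames on the real line, in which \(u\) points at \(v\) when \(v-u\) is less than \(\frac12\) and different from a fixed number \(\alpha\). Two steps along this relation forget \(\alpha\), so the squares of the operators just compute suprema and infima. All of our calculations follow from this fact. We never need to describe the algebras that generate the covers, or to prove that anything generates them.

Several ingredients are borrowed. Our frames are continuous relatives of the recession frames used by Blok \cite{Blo} and in \cite{JKM}. The plan of obtaining a generator, up to a shift, from every non-trivial element is that of \cite{KK}, and Lemma~\ref{lem:criterion} is an abstract form of the ultrapower argument used there; compare also \cite{KKMS}. The passage to relation-type algebras is the construction of \cite{JKM}, although we verify all that we need of it. Real parameters have been used to separate small varieties before, for example by Galatos \cite{Gal} for residuated lattices. What is new here is the choice of frames and the terms that go with them. Apart from basic universal algebra, the only result we quote is J\'onsson's Lemma.

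\section{Preliminaries}\label{sec:prelim}

\subsection{Relation-type algebras}

Our terminology agrees with \cite{Mad}, \cite{JKM}, and \cite{KK}.

\begin{definition}
A \emph{nonassociative relation algebra} is a Boolean algebra \(\langle A;\vee,\wedge,{}',0,1\rangle\) expanded by a binary operation \(\cdot\), an identity element \(e\) for \(\cdot\), and a unary operation \(x \mapsto \breve{x}\), subject to the \emph{triangle laws}
\[
(x\cdot y)\wedge z = 0 \iff (\breve{x}\cdot z)\wedge y = 0 \iff (z\cdot \breve{y})\wedge x = 0.
\]
It is \emph{semiassociative}, \emph{reflexive}, \emph{symmetric}, or \emph{subadditive} if it satisfies, respectively,
\[
(x\cdot 1)\cdot 1 \approx x\cdot 1, \qquad x \le x\cdot x, \qquad \breve{x}\approx x, \qquad x\cdot(x'\wedge y)\le x\vee y.
\]
\end{definition}

The algebra \(\alg{A}_3\) is symmetric, has the four elements \(0,e,e',1\), and satisfies \(e'\cdot e' = 1\).

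\begin{notation}
We write \(\Lat{NA}\) for the lattice of varieties of nonassociative relation algebras. Its members that are semiassociative form \(\Lat{SA}\), and those that have all four of the properties above form \(\Lat{RSA}\).
\end{notation}

\subsection{Tense algebras}

\begin{definition}
A \emph{tense algebra} is a Boolean algebra expanded by unary operations \(f\) and \(g\) such that \(f(x)\wedge y = 0\) exactly when \(x\wedge g(y)=0\). It is \emph{total} if \(f(x)\vee g(x)=1\) whenever \(x \neq 0\).
\end{definition}

A \emph{frame} is a set \(W\) with a binary relation \(R\). Its \emph{complex algebra} \(\Cm(\langle W;R\rangle)\) is the tense algebra of all subsets of \(W\) in which \(f(X)\) is the image and \(g(X)\) is the preimage of \(X\) under \(R\). We write \(X'\) for the complement of \(X\).

\begin{notation}
We write \(\Lat{TA}\) for the lattice of varieties of tense algebras, and \(\Lat{TTA}\) for the ideal of \(\Lat{TA}\) below the variety generated by the total ones. The variety generated by an algebra \(\alg{A}\) is \(\Var(\alg{A})\), and the \(n\)-fold iterate of a unary term \(t\) is \(t^n\).
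\end{notation}

Algebras with a Boolean reduct generate congruence distributive varieties, so J\'onsson's Lemma \cite{JonCD} (see also Section IV.6 of \cite{BS}) applies to them.

\begin{proposition}\label{prop:jonsson}
If \(\alg{B}\) has a Boolean reduct, then every subdirectly irreducible member of \(\Var(\alg{B})\) is a homomorphic image of a subalgebra of an ultrapower of \(\alg{B}\). In particular, if \(\alg{B}\) is finite, then such a member has at most \(|B|\) elements.
\end{proposition}

\section{Two continua of varieties}\label{sec:vars}

We begin with a criterion for covers that serves for both signatures. The \emph{least subalgebra} of an algebra with constants consists of the values of the variable-free terms.

\begin{lemma}\label{lem:criterion}
Let \(\alg{C}\) be an algebra with a Boolean reduct whose least subalgebra \(\alg{M}\) is finite, and let \(\alg{B}\) be the subalgebra generated by some \(b \in C\setminus M\). Assume that there are unary terms \(d\) and \(\pi\) such that
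\begin{enumerate}
\item \(d(0)=0\), and \(d(x)=1\) for all non-zero \(x \in C\),
\item for each \(x\in C\setminus M\), some automorphism of \(\alg{C}\) maps \(b\) to \(\pi(x)\).
\end{enumerate}
Then \(\Var(\alg{M})\) is the largest proper subvariety of \(\Var(\alg{B})\). Hence \(\Var(\alg{B})\) is a join-irreducible cover of \(\Var(\alg{M})\) in the subvariety lattice of any variety containing \(\alg{B}\).
\end{lemma}

\begin{proof}
A congruence that identifies two distinct elements identifies their symmetric difference with \(0\), so in the presence of (1) it identifies \(1\) with \(0\). Since (1) is a universal condition, all subalgebras of ultrapowers of \(\alg{B}\) are therefore simple. In particular, \(\alg{B}\) is simple and larger than \(\alg{M}\), so \(\Var(\alg{M}) \subsetneq \Var(\alg{B})\) by Proposition~\ref{prop:jonsson}.

Let \(\alg{A} \in \Var(\alg{B})\) be subdirectly irreducible. By Proposition~\ref{prop:jonsson} and the simplicity just noted, \(\alg{A}\) embeds into an ultrapower of \(\alg{B}\), so it satisfies every universal sentence true in \(\alg{C}\). Thus, its least subalgebra is a copy of \(\alg{M}\). Suppose that some \(a\in A\) lies outside this copy, and let \(s\) and \(t\) be unary terms. By (2), the equation \(s(\pi(x)) = t(\pi(x))\) holds for all \(x \in C\setminus M\) if \(s(b)=t(b)\), and fails for all \(x\in C \setminus M\) otherwise. Both statements are universal sentences, because \(M\) is a finite set of values of variable-free terms. Hence
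\[
s(\pi(a)) = t(\pi(a)) \iff s(b)=t(b),
\]
and so \(t(b)\mapsto t(\pi(a))\) is a well-defined embedding of \(\alg{B}\) into \(\alg{A}\).

A proper subvariety of \(\Var(\alg{B})\) does not contain \(\alg{B}\). All of its subdirectly irreducible members are therefore isomorphic to \(\alg{M}\), so it is contained in \(\Var(\alg{M})\).
\end{proof}

Next come the frames. Throughout, \(\alpha\) is a real number with \(0<\alpha<\frac12\).

\begin{definition}
Let
\[
R_\alpha \deq \{(u,v)\in\R^2 \mid v-u<\tfrac12 \text{ and } v-u\neq\alpha\},
\]
and let \(C\) be the set of all \(X\subseteq\R\) such that \(X\) or \(X'\) is bounded above.
\end{definition}

Figure~\ref{fig} shows the points at which a given \(u\) points. Note that \((u,v)\in R_\alpha\) whenever \(u\ge v\), and that \(R_\alpha\) and \(C\) are invariant under translations.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[dotted] (3,0) -- (4.5,0);
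\draw[very thick,<-] (-4,0) -- (3,0);
\draw[fill=black] (0,0) circle (0.07);
\draw[thick,fill=white] (1.7,0) circle (0.07);
\draw[thick,fill=white] (3,0) circle (0.07);
\node at (0,-0.4) {\(u\)};
\node at (1.7,-0.4) {\(u+\alpha\)};
\node at (3,-0.4) {\(u+\frac12\)};
\end{tikzpicture}
\caption{The set \(f(\{u\})\). The two hollow points are excluded.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:sub}
The set \(C\) is the universe of a subalgebra \(\alg{C}_\alpha\) of \(\Cm(\langle\R;R_\alpha\rangle)\). This algebra is total, and its least subalgebra is \(\{\varnothing,\R\} \cong \alg{T}_0\).
\end{lemma}

\begin{proof}
The sets that are bounded above form an ideal, so \(C\) is closed under the Boolean operations. If \(u \in X\), then \(f(X)\supseteq(-\infty,u]\) and \(g(X)\supseteq[u,\infty)\). This gives totality and \(f(\R)=g(\R)=\R\). It also shows that \(g(X) \in C\) for every \(X\), and that \(f(X)=\R\) when \(X\) is unbounded above. If \(X\) is bounded above, then so is \(f(X)\).
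\end{proof}

Three terms will do all of the work.

\begin{definition}
\begin{enumerate}
\item Let \(p(x)\deq \bigl(f^2(x)\vee g^2(f^4(x)')\bigr)'\).
\item Let \(\pi(x)\deq p(x)\vee p(x')\).
\item Let \(q(x)\deq p\bigl(g^2(f(x)')'\bigr)\).
\end{enumerate}
\end{definition}

In the next lemma, \(\sup\varnothing=-\infty\) and \(\inf\varnothing=\infty\).

\begin{lemma}\label{lem:terms}
The following hold in \(\alg{C}_\alpha\), for all \(X \in C\) and \(u\in\R\).
\begin{enumerate}
\item \(f^2(X)=(-\infty,\sup X+1)\) and \(g^2(X)=(\inf X-1,\infty)\).
\item \(p(X)=\{\sup X+1\}\) if \(\sup X\) is finite, and \(p(X)=\varnothing\) otherwise.
\item \(\pi(X)\) is a singleton if \(X\notin\{\varnothing,\R\}\), and \(\pi(X) = \varnothing\) otherwise.
\item \(q(\{u\})=\{u+\alpha\}\) and \(q(\varnothing)=\varnothing\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \((u,v),(v,w)\in R_\alpha\), then \(w-u<1\). Conversely, if \(w-u<1\), then the interval \((w-\frac12,u+\frac12)\) is non-empty, and any \(v\) in it other than \(u+\alpha\) and \(w-\alpha\) has \((u,v),(v,w)\in R_\alpha\). So \(R_\alpha\circ R_\alpha=\{(u,w)\mid w-u<1\}\), which gives (1).

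Suppose that \(v \deq \sup X\) is finite. By (1), we have \(f^2(X)=(-\infty,v+1)\) and \(g^2(f^4(X)')=g^2([v+2,\infty))=(v+1,\infty)\), so \(p(X)=\{v+1\}\). If \(X\) is unbounded above, then \(f^2(X)=\R\), and if \(X\) is empty, then \(g^2(f^4(X)')=\R\). This proves (2).

Exactly one of \(X\) and \(X'\) is bounded above, and this set is empty just when \(X \in \{\varnothing,\R\}\). Hence (3) follows from (2).

Finally, the least element of \(f(\{u\})'\) is \(u+\alpha\), so \(g^2(f(\{u\})')'=(-\infty,u+\alpha-1]\) by (1), and \(q(\{u\})=\{u+\alpha\}\) by (2). Also, \(q(\varnothing)=p(g^2(\R)')=\varnothing\).
\end{proof}

We can now read off \(\alpha\) by equations. For positive integers \(m\) and \(n\), consider
\[
\varepsilon_{m,n}\colon\qquad q^n(\pi(x))\le f^{2m}(\pi(x)),
\]
where \(s \le t\) abbreviates \(s \vee t \approx t\).

\begin{lemma}\label{lem:cut}
If \(\alpha<m/n\), then \(\alg{C}_\alpha\) satisfies \(\varepsilon_{m,n}\). Otherwise, \(\varepsilon_{m,n}\) fails in \(\alg{C}_\alpha\) at \(x=\{0\}\).
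\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:terms}. At \(\varnothing\) and \(\R\), both sides are empty. At any other \(X \in C\), we have \(\pi(X)=\{u\}\) for some \(u\), and \(\varepsilon_{m,n}\) says that \(\{u+n\alpha\}\subseteq(-\infty,u+m)\).
\end{proof}

This is enough for the first theorem.

\begin{theorem}\label{thm:TA}
In each of \(\Lat{TTA}\) and \(\Lat{TA}\), the number of join-irreducible covers of \(\Var(\alg{T}_0)\) is exactly \(2^{\aleph_0}\).
\end{theorem}

\begin{proof}
Let \(\alg{B}_\alpha\) be the subalgebra of \(\alg{C}_\alpha\) generated by \(b \deq \{0\}\). Condition (1) of Lemma~\ref{lem:criterion} holds for \(d(x)\deq f(x)\vee g(x)\), by Lemma~\ref{lem:sub}. Condition (2) holds by Lemma~\ref{lem:terms}(3), as translations of \(\R\) induce automorphisms of \(\alg{C}_\alpha\). So \(\Var(\alg{B}_\alpha)\) is a join-irreducible cover of \(\Var(\alg{T}_0)\) in both lattices.

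If \(0<\alpha<\beta<\frac12\), choose positive integers with \(\alpha<m/n<\beta\). By Lemma~\ref{lem:cut}, \(\varepsilon_{m,n}\) holds in \(\alg{B}_\alpha\) and fails in \(\alg{B}_\beta\). Thus, we have \(2^{\aleph_0}\) distinct covers. There can be no more, since a countable signature admits at most \(2^{\aleph_0}\) varieties.
\end{proof}

To obtain relation-type algebras, we adjoin a point \(*\) to the line and turn \(R_\alpha\) into a ternary relation.

\begin{definition}
Let \(U\deq\R\cup\{*\}\). Let \(K_\alpha\) consist of all permutations of the triples \((u,u,*)\) with \(u\in U\) and of the triples \((u,u,v)\) with \((u,v)\in R_\alpha\). Expand the Boolean algebra of all subsets of \(U\) by \(e\deq\{*\}\), \(\breve{X}\deq X\), and
\[
X\cdot Y\deq\{w \in U\mid (u,v,w)\in K_\alpha \text{ for some } u\in X \text{ and } v\in Y\}.
\]
Let \(D\deq\{X\subseteq U\mid X\cap\R\in C\}\).
\end{definition}

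A triple \((u,v,w)\) of reals lies in \(K_\alpha\) if and only if \(u=v\) and \((u,w)\in R_\alpha\), or \(u=w\) and \((w,v)\in R_\alpha\), or \(v=w\) and \((w,u)\in R_\alpha\). Therefore
\begin{equation}\label{eq:product}
(X\cdot Y)\cap\R=f(X\cap Y)\cup(X\cap g(Y))\cup(Y\cap g(X)),
\end{equation}
for all \(X,Y\subseteq\R\).

\begin{lemma}\label{lem:SA}
With these operations, \(D\) is the universe of a reflexive, subadditive, symmetric, semiassociative relation algebra \(\alg{D}_\alpha\). In this algebra \(X\cdot U=U\) for all \(X\neq\varnothing\), and the least subalgebra is \(\{\varnothing,\{*\},\R,U\}\cong\alg{A}_3\).
\end{lemma}

\begin{proof}
The triangle laws hold because \(K_\alpha\) is invariant under permutations. We have \((*,v,w)\in K_\alpha\) if and only if \(v=w\), so \(\{*\}\) is an identity element. Every triple \((u,u,u)\) lies in \(K_\alpha\), which gives reflexivity. If \((u,v,w) \in K_\alpha\) and \(u\neq v\), then \(w\in\{u,v\}\), which gives subadditivity. For all \(u,w\in U\), one of \((u,u,w)\) and \((u,w,w)\) lies in \(K_\alpha\), since \(R_\alpha\) contains \(\ge\). So \(X\cdot U=U\) for all \(X\neq\varnothing\), and semiassociativity follows.

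Clearly, \(D\) contains \(\{*\}\) and is closed under the Boolean operations. As \(\cdot\) distributes over unions and has identity \(\{*\}\), closure under \(\cdot\) need only be checked for subsets of \(\R\), where it follows from \eqref{eq:product} and Lemma~\ref{lem:sub}. The last claim holds because \(\R\cdot\R=U\).
\end{proof}

\begin{lemma}\label{lem:translate}
For each unary term \(t\) of tense algebras, there is a unary term \(\hat{t}\) of relation algebras, not depending on \(\alpha\), such that \(\hat{t}^{\,\alg{D}_\alpha}(X)=t^{\alg{C}_\alpha}(X\cap\R)\) for all \(X\in D\).
\end{lemma}

\begin{proof}
Let \(X\subseteq\R\). Since \(X\subseteq f(X)\cap g(X)\), equation \eqref{eq:product} gives
\[
f(X)=(X\cdot X)\cap\R \qquad\text{and}\qquad g(X)=X\cup\bigl((X\cdot(\R\setminus X))\cap\R\bigr).
\]
As \(\R=e'\), we obtain \(\hat{t}\) from \(t\) by replacing \(x\) with \(x\wedge e'\), relativizing \(1\) and complements to \(e'\), and using these formulae for \(f\) and \(g\).
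\end{proof}

The main result follows in the same way as Theorem~\ref{thm:TA}.

\begin{theorem}\label{thm:SA}
In each of \(\Lat{RSA}\), \(\Lat{SA}\), and \(\Lat{NA}\), the number of join-irreducible covers of \(\Var(\alg{A}_3)\) is exactly \(2^{\aleph_0}\).
\end{theorem}

\begin{proof}
Let \(\alg{E}_\alpha\) be the subalgebra of \(\alg{D}_\alpha\) generated by \(b \deq \{0\}\). We apply Lemma~\ref{lem:criterion} with the terms \(d(x)\deq x\cdot1\) and \(\hat{\pi}\). Condition (1) holds by Lemma~\ref{lem:SA}. If \(X \in D\) lies outside the least subalgebra, then \(X\cap\R\notin\{\varnothing,\R\}\), so \(\hat{\pi}(X)=\{u\}\) for some \(u\in\R\), by Lemma~\ref{lem:terms}(3). Translation by \(u\), extended to fix \(*\), preserves \(K_\alpha\) and \(D\), so condition (2) holds as well. Hence \(\Var(\alg{E}_\alpha)\) is a join-irreducible cover of \(\Var(\alg{A}_3)\) in all three lattices.

Apply Lemma~\ref{lem:translate} to both sides of \(\varepsilon_{m,n}\). By Lemma~\ref{lem:cut}, the resulting equation holds in \(\alg{E}_\alpha\) if and only if \(\alpha<m/n\). The varieties \(\Var(\alg{E}_\alpha)\) are therefore pairwise distinct, and the upper bound again comes from the countability of the signature.
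\end{proof}

\section{Concluding remarks}

The parameter \(\alpha\) had no arithmetic restrictions: rational and irrational values are treated alike, and each gives a cover. The density of the line was used to make \(R_\alpha\circ R_\alpha\) independent of \(\alpha\), and its completeness to make \(p(X)\) a point.

Like the algebras of \cite{KK}, the algebras \(\alg{E}_\alpha\) are not associative. Indeed, \(\alg{E}_\alpha\) contains \(X\deq\{0\}\) and \(Y\deq\hat{q}(X)=\{\alpha\}\). Here \(X\cdot Y=Y\), so \(X\cdot(X\cdot Y)=\{\alpha\}\), whereas \(\alpha/2\in(X\cdot X)\cdot Y\). Our construction thus does not settle how many covers \(\Var(\alg{A}_3)\) has among varieties of relation algebras, which is Problem~4 of \cite{KK}. Lemma~\ref{lem:criterion} does apply to simple relation algebras, however, and this suggests the following question.

\begin{problem}
Is there a family of relation algebras, depending on a real parameter, to which Lemma~\ref{lem:criterion} applies with \(\alg{M} \cong \alg{A}_3\), and whose equations determine the parameter?
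\end{problem}

\end{document}
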